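\documentclass[oneside,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\QZ}{\Q/\Z_{(p)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title{The generating hypothesis at finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $n\geqslant 1$ the $E(n)$-local generating hypothesis with target the sphere holds if and only if $n=1$ and $p$ is odd. The counterexamples are maps of finite spectra. We also prove that, for general targets, no finite set of heights detects on localized homotopy groups all the maps that are nonzero in $K$-theory.
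\end{abstract}

\maketitle

\section{Introduction}

Freyd's generating hypothesis \cite{Freyd} predicts that a map of finite spectra is null as soon as it induces zero on homotopy groups. It is open even when the target is the sphere $S$. For that case, Devinatz and Hopkins proposed to use chromatic convergence and to treat the localizations $L_n=L_{E(n)}$ one at a time; see \cite{Dev90}, \cite{Dev98} and the survey \cite{BarSurvey}. Devinatz carried this out for $n=1$ at odd primes. Barthel \cite{Bar} later disproved the $K(n)$-local generating hypothesis by means of Auslander--Reiten sequences of compact $K(n)$-local spectra. As he points out, his results have no direct consequences for the approach with target $S$. This leaves the following question.

\begin{que}\label{question}
For which heights $n\geqslant 1$ and primes $p$ does $\pi_*L_nf=0$ imply $L_nf=0$, for all maps $f\colon X\to S$ with $X$ finite?
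\end{que}

We answer Question \ref{question} at all heights and primes. We also show that grading $K(n)$-local homotopy groups by the whole Picard group does not help.

\begin{defn}
A map $f\colon X\to Y$ is an \emph{$E(n)$-ghost} if $\pi_*L_nf=0$. It is a \emph{Picard ghost at height $n$} if $[P,L_{K(n)}X]\to[P,L_{K(n)}Y]$ is zero for every invertible $K(n)$-local spectrum $P$.
\end{defn}

\begin{thm*}[Theorem \ref{thm:sphere}]
For every prime $p$ and every $n\geqslant1$, there are a finite spectrum $X$ of type $n$ and a map $f\colon X\to S$ with $L_{K(n)}f\neq0$ such that
\begin{enumerate}
\item $f$ is a Picard ghost at height $n$;
\item $f$ is an $E(n)$-ghost if $n\geqslant2$ or $p=2$.
\end{enumerate}
The implication in Question \ref{question} holds if and only if $n=1$ and $p$ is odd.
\end{thm*}

\begin{rem}
The telescope conjecture is false for $n\geqslant 2$ \cite{BHLS}, so it cannot be used to turn a map $X\to L_nS$ into a map of finite spectra. Our construction takes place among finite spectra from the start.
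\end{rem}

The theorem should be compared with the following global result.

\begin{thm}[Devinatz \cite{Dev90}]\label{thm:dev}
If $p$ is odd, $X$ is finite and $f\colon X\to S$ satisfies $\pi_*f=0$, then $L_1f=0$.
\end{thm}

One might hope to extend Theorem \ref{thm:dev} to other targets by using the homotopy groups of $L_N$ for some larger $N$. Our second theorem shows that no fixed $N$ is enough, even for the weaker conclusion $K(1)_*f=0$.

\begin{thm*}[Theorem \ref{thm:range}]
For every prime $p$ and every $N\geqslant1$, there is a map $f$ of finite spectra such that, for all $1\leqslant n\leqslant N$, the map $K(n)_*f$ is nonzero, while $f$ is an $E(n)$-ghost and a Picard ghost at height $n$.
\end{thm*}

\begin{rem}
These theorems concern the localized statements. They neither prove nor disprove Freyd's original conjecture.
\end{rem}

Several of our tools come from earlier work. The use of Brown--Comenetz duality in this problem is due to Devinatz and Hopkins, and the positive case of the first theorem goes back to \cite{Dev90}. Our extremal maps play the role of the Auslander--Reiten maps of \cite{CCM} and \cite{Bar}. The second theorem uses ghosts of the form $z-1$ with $z$ central, which is a device of Benson, Chebolu, Christensen and Min\'a\v c for finite $p$-groups \cite{BCCM}. We realize them by a $p$th power argument of the kind used by Hopkins and Smith \cite{HSm}. Algebraic and motivic generating hypotheses are studied by Ma and Xu \cite{MX}. Lemma \ref{lem:center} is a statement of this algebraic kind, and we claim no priority for it.

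Section \ref{sec:duality} recalls Gross--Hopkins duality and decides when the dualizing spectrum is a sphere. Section \ref{sec:sphere} reduces Question \ref{question} to that fact. Section \ref{sec:range} proves the second theorem, and Section \ref{sec:examples} gives examples at height one.

All spectra are $p$-local. We write $D$ for Spanier--Whitehead duality and $M_n$ for the fiber of $L_n\to L_{n-1}$. Smash products are not localized unless we say so. ``Invertible'' means invertible in the $K(n)$-local category, and a map is \emph{$K(n)$-null} if it is zero in $K(n)$-homology.

\section{Invertible spectra and Gross--Hopkins duality}\label{sec:duality}

We use the smash product theorem of Hopkins and Ravenel in the following form.

\begin{thm}[{\cite[Chapter 8]{Rav92}, \cite[Section 5]{HS}}]\label{thm:HR}
The functor $L_n$ is smashing, and $L_nS$ lies in the thick subcategory generated by the spectra $E(n)\wedge Z$, with $Z$ arbitrary.
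\end{thm}

Let $X$ be finite of type $n$. Then
\begin{equation}\label{eq:type}
M_nX\simeq L_nX\simeq L_{K(n)}X,\qquad [X,L_{n-1}U]_*=0\quad\text{for all }U.
\end{equation}
The spectrum $E(n)\wedge X$ is in the thick subcategory generated by $K(n)$. By Theorem \ref{thm:HR}, $L_nX$ is therefore in the thick subcategory generated by the spectra $K(n)\wedge Z$; see \cite[Section 8]{HS}.

Let $E_n$ be the Morava $E$-theory of the Honda formal group over $\mathbb F_{p^n}$. Let $\mathfrak m\subset(E_n)_0$ be the maximal ideal, let $\G_n$ be the extended stabilizer group, and put $(E_n)^\vee_*U=\pi_*L_{K(n)}(E_n\wedge U)$. If $U$ is invertible, then $K(n)_*U$ and $(E_n)^\vee_*U$ are free of rank one \cite{HMS}. In particular,
\begin{equation}\label{eq:dichotomy}
\text{a map }S\to U\text{ is either $K(n)$-null or induces an equivalence }L_{K(n)}S\simeq U.
\end{equation}

Let $I$ represent $\Hom(\pi_0(-),\QZ)$, and put $I_n=F(M_nS,I)$. For every spectrum $Z$ we have
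\begin{equation}\label{eq:dual}
[Z,\Sigma^kI_n]\cong\Hom(\pi_kM_nZ,\QZ).
\end{equation}

\begin{thm}[{Gross--Hopkins \cite{HG}, \cite{Str}}]\label{thm:GH}
The spectrum $I_n$ is $K(n)$-local and invertible. Its Morava module is $\Sigma^{n^2-n}(E_n)_*$ twisted by the determinant character $\G_n\to\Z_p^\times$.
\end{thm}

We also need the following part of the height one calculation \cite[Section 8]{Rav84}. For $k\neq0,-1,-2$, the groups $\pi_kL_1S\cong\pi_kL_{K(1)}S$ are finite. Modulo a finite group, which is zero for odd $p$, we have $\pi_0L_1S=\Z_{(p)}$ and $\pi_0L_{K(1)}S=\Z_p$. Moreover,
\[
\pi_{-1}L_1S=0,\quad \pi_{-2}L_1S=\QZ,\quad \pi_{-1}L_{K(1)}S=\Z_p,\quad \pi_{-2}L_{K(1)}S=0.
\]
At $p=2$ we have $\pi_2L_1S=\Z/2$ and $\pi_{-4}L_1S=0$.

The next consequence is well known. We include a proof that covers all primes.

\begin{prop}\label{prop:notsphere}
The spectrum $I_n$ is an integer suspension of $L_{K(n)}S$ if and only if $n=1$ and $p$ is odd. In that case $I_1\simeq\Sigma^2L_{K(1)}S$.
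\end{prop}

\begin{proof}
Let $n\geqslant2$. If $I_n$ were a sphere, the determinant twist of $(E_n)_0$ would be equivariantly isomorphic to some $(E_n)_{2t}$. There is an integer $c=\pm t$ such that a central element $a\in\Z_p^\times$ acts on $(E_n)_{2t}$ by $a^c$, and a Teichm\"uller element $\omega\in\mathbb F_{p^n}^\times$ acts on $(E_n)_{2t}/\mathfrak m$ by $\omega^c$. Since $\det a=a^n$, we get $c=n$. Since $\det\omega=\omega^{1+p+\dots+p^{n-1}}$, the number $1+p+\dots+p^{n-1}-n$ is then divisible by $p^n-1$. This is impossible, because it lies strictly between $0$ and $p^n-1$.

Let $n=1$. The group $\pi_kM_1S$ is infinite exactly for $k=-1,-2$, so $\pi_kI_1$ is infinite exactly for $k=1,2$. Hence the only possible sphere is $\Sigma^2L_{K(1)}S$. At $p=2$ it is excluded, because $\pi_{-2}I_1=\Z/2$ and $\pi_{-4}L_{K(1)}S=0$. For odd $p$, an invertible $K(1)$-local spectrum is determined by its Morava module \cite{HMS}. By Theorem \ref{thm:GH}, $I_1$ has the Morava module of a sphere.
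\end{proof}

\section{Reduction to the dualizing spectrum}\label{sec:sphere}

In this section we construct an essential map to $S$ that is annihilated by every $K(n)$-null map from $S$ to an invertible spectrum. Duality then shows that it is a ghost. Fix $n\geqslant1$.

\begin{defn}
A map $f\colon X\to S$ is \emph{extremal} if $X$ is finite of type $n$, $L_{K(n)}f\neq0$, and $\phi\circ f=0$ for every invertible $U$ and every $K(n)$-null map $\phi\colon S\to U$.
\end{defn}

\begin{lem}\label{lem:bound}
Let $V$ be finite of type $n$. There is an integer $b$ such that every composite of $b$ $K(n)$-null maps of finite spectra induces zero on $[-,L_nV]_*$.
\end{lem}

\begin{proof}
Consider the spectra $T$ for which such an integer $b(T)$ exists, with $T$ in place of $L_nV$. This class is closed under shifts and retracts. For a cofiber sequence $T'\to T\to T''$, we may take $b(T)=b(T')+b(T'')$. For finite $A$, the K\"unneth isomorphism gives
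\[
[A,K(n)\wedge Z]_*\cong\Hom_{K(n)_*}(K(n)_*A,K(n)_*Z),
\]
so we may take $b(K(n)\wedge Z)=1$. Thus the class is thick and contains all $K(n)\wedge Z$. It therefore contains $L_nV$.
\end{proof}

\begin{prop}\label{prop:exist}
Extremal maps exist.
\end{prop}

\begin{proof}
Choose a finite spectrum $V$ of type $n$, and let $f_0\colon X_0=V\wedge DV\to S$ be the evaluation map. It is nonzero in $K(n)$-homology. Consider the maps
\begin{equation}\label{eq:product}
f_0\wedge\gamma_1\wedge\dots\wedge\gamma_k\colon X_0\wedge F_1\wedge\dots\wedge F_k\longrightarrow S,\qquad k\geqslant0,
\end{equation}
where the $F_i$ are finite and the $\gamma_i\colon F_i\to S$ are $K(n)$-null. The composite of \eqref{eq:product} with $S\to L_{K(n)}S$ is adjoint to
\[
F_1\wedge\dots\wedge F_k\longrightarrow S\longrightarrow L_nDX_0.
\]
The first arrow is a composite of $k$ $K(n)$-null maps. By Lemma \ref{lem:bound}, the values of $k$ for which some map \eqref{eq:product} is $K(n)$-locally essential are bounded. Choose a $K(n)$-locally essential map $f\colon X\to S$ of this form with $k$ maximal. The type of $X$ is at least $n$, and it equals $n$ because $L_{K(n)}f\neq0$.

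Let $U$ be invertible and let $\phi\colon S\to U$ be $K(n)$-null. Write $K(n)$, with its unit, as a filtered colimit of finite spectra $W$ under $S$. The image of $\phi$ in $\pi_0(K(n)\wedge U)$ is zero. Hence its image in $\pi_0(W\wedge U)=[DW,U]$ is zero for some $W$. Let $\gamma\colon F\to S$ be the fiber of $S\to W$. The map $K(n)_*S\to K(n)_*W$ is injective, since its composite to $K(n)_*K(n)$ is. So $\gamma$ is $K(n)$-null. The cofiber sequence
\[
DW\longrightarrow S\xrightarrow{\ D\gamma\ }DF
\]
shows that $\phi$ factors through $D\gamma$. As $U$ is local, it factors further through $L_{K(n)}DF$. The composite
\[
X\xrightarrow{\ f\ }S\xrightarrow{\ D\gamma\ }DF\longrightarrow L_{K(n)}DF
\]
is adjoint to $f\wedge\gamma\colon X\wedge F\to L_{K(n)}S$, which is null by the maximality of $k$. Thus $\phi\circ f=0$.
\end{proof}

\begin{prop}\label{prop:ghost}
Let $f\colon X\to S$ be extremal.
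\begin{enumerate}
\item The map $f$ is a Picard ghost at height $n$.
\item If $I_n$ is not an integer suspension of $L_{K(n)}S$, then $f$ is an $E(n)$-ghost.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (2). By \eqref{eq:dichotomy}, every $\phi\colon S\to\Sigma^kI_n$ is $K(n)$-null, so $\phi\circ f=0$. By \eqref{eq:dual}, every homomorphism $\pi_kM_nS\to\QZ$ vanishes on the image of $\pi_kM_nf$. Hence $\pi_*M_nf=0$. By \eqref{eq:type}, $L_nf$ factors through $M_nf$, so $\pi_*L_nf=0$.

For (1), we first claim that $w\circ f=0$ for every invertible $U$ and every $w\colon S\to M_nU$. Let $\phi\in\pi_0U$ be the image of $w$. Since $M_nU$ is rationally trivial, $\phi$ has finite order. The unit of $L_{K(n)}S$ has infinite order, as one sees in $\pi_0E_n$. So $\phi$ is $K(n)$-null by \eqref{eq:dichotomy}, and $\phi\circ f=0$. The map $[X,M_nU]\to[X,U]$ is bijective by \eqref{eq:type}, which proves the claim.

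Now let $P$ be invertible with inverse $Q$. We must show that for every $y\in\pi_0(X\wedge Q)$ the element $x=(f\wedge1)y\in\pi_0Q$ vanishes. Put $U=L_{K(n)}(I_n\wedge P)$. Since $U$ is invertible, $x$ vanishes if and only if
\[
1\wedge x\colon U\longrightarrow L_{K(n)}(U\wedge Q)\simeq I_n
\]
is null. By \eqref{eq:dual}, it suffices to show that this map induces zero on $\pi_0M_n$. The image of $w\in\pi_0M_nU$ is the image of
\[
w\wedge x=\bigl((w\circ f)\wedge1\bigr)y\in\pi_0(M_nU\wedge Q),
\]
and this is zero by the claim.
\end{proof}

It remains to treat the case in which $I_n$ is a sphere.

\begin{prop}[cf.\ \cite{Dev90}]\label{prop:one}
Let $p$ be odd, let $X$ be finite and let $f\colon X\to S$. If $\pi_{-2}L_1f=0$, then $L_1f=0$.
\end{prop}

\begin{proof}
Put $J=\Sigma^{-2}F(L_1S,I)$, so that $[Z,J]=\Hom(\pi_{-2}L_1Z,\QZ)$. Then $\pi_0J=\Z_p$, and the other homotopy groups of $J$ are torsion. The spectrum $J$ is a module over $L_1S\wedge S^\wedge_p$. A generator $\epsilon\in\pi_0J$ therefore gives a rational equivalence
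\[
e\colon L_1S\wedge S^\wedge_p\longrightarrow J.
\]
The fiber of $J\to\Sigma^{-2}I_1\simeq L_{K(1)}S$ is rational and concentrated in degree $-2$. So this map is a $K(1)$-equivalence, and it carries $\epsilon$ to a unit of $\pi_0L_{K(1)}S$. Hence $e$ is also a $K(1)$-equivalence. Its source and target are $E(1)$-local, so it is an equivalence.

Since $S^\wedge_p$ is a Moore spectrum for $\Z_p$, the resulting map $[X,L_1S]\to[X,J]$ is the inclusion of $[X,L_1S]$ into $[X,L_1S]\otimes\Z_p$. It sends $f$ to $\epsilon\circ\pi_{-2}L_1f$.
\end{proof}

\begin{thm}\label{thm:sphere}
For every $p$ and $n\geqslant1$, there is a map $f\colon X\to S$, with $X$ finite of type $n$ and $L_{K(n)}f\neq0$, that is a Picard ghost at height $n$. If $n\geqslant2$ or $p=2$, it is also an $E(n)$-ghost. The implication in Question \ref{question} holds if and only if $n=1$ and $p$ is odd.
\end{thm}

\begin{proof}
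Take an extremal map, which exists by Proposition \ref{prop:exist}. Propositions \ref{prop:ghost} and \ref{prop:notsphere} give the first two assertions. Since $L_{K(n)}f\neq0$ implies $L_nf\neq0$, the implication fails when $n\geqslant2$ or $p=2$. Proposition \ref{prop:one} gives the remaining case.
\end{proof}

\begin{cor}
If $n\geqslant2$ or $p=2$, then $L_nS$ is not a retract of a product of suspensions of $F(L_nS,I)$. The same holds for $L_nS^\wedge_p$.
\end{cor}

\begin{proof}
Let $f$ be extremal. As $f$ is an $E(n)$-ghost, every map from $S$ to such a product vanishes when composed with $f$. The unit maps of $L_nS$ and $L_nS^\wedge_p$ do not, because $S\to L_{K(n)}S$ factors through both.
\end{proof}

\section{Ghosts in a range of heights}\label{sec:range}

In this section we construct an endomorphism that is zero on Adams--Novikov $E_2$-terms at every height. We realize a power of it on $\CP^d/p$, and then lift the result to finite spectra. The required power will not depend on $d$.

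Let $E$ be the ring spectrum associated with a Landweber exact $BP_*$-algebra. Over an $\mathbb F_p$-algebra, the series $[1+p](x)$ is a strict automorphism of every formal group law, and it commutes with all isomorphisms of formal group laws. It is classified by a graded ring map $c\colon E_*E\to E_*/p$. For an $E_*E$-comodule $M$ with $pM=0$, define $z=z_M$ as the composite
\[
M\longrightarrow E_*E\otimes_{E_*}M\xrightarrow{\ c\otimes1\ }M.
\]
Because $[1+p]$ is a central automorphism, $z$ is a natural automorphism of comodules. It is compatible with tensor products and with change of $E$, and it fixes primitive elements.

\begin{lem}\label{lem:center}
The automorphism $z_M$ induces the identity on $\Ext^{*,*}_{E_*E}(E_*,M)$.
\end{lem}

\begin{proof}
The cobar resolution of $M$ consists of comodules killed by $p$. By naturality, $z$ is a chain map of this resolution extending $z_M$. The $\Ext$ groups are the cohomology of the subcomplex of primitives, on which $z$ is the identity.
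\end{proof}

Fix $N\geqslant1$. From now on $E$ is the product ring spectrum $E(1)\times\dots\times E(N)$, and $\overline E$ is the fiber of its unit. The spectra $T$ for which $\overline E^{\wedge r}\wedge T\to T$ is null for some $r$ form a thick ideal containing $E$. By Theorem \ref{thm:HR}, we can fix $r$ such that
\begin{equation}\label{eq:nil}
\overline E^{\wedge r}\wedge T\longrightarrow T\quad\text{is null for every $E(N)$-local }T.
\end{equation}
So in the $E$-based Adams spectral sequence of such a $T$, a class on the zero line that survives to $E_{r+1}$ is a Hurewicz image.

The same argument applies to $E(n)$, and $K(n)$-locally to $E_n$. Hence we can fix a power $s$ of $p$ with the following property, for all $1\leqslant n\leqslant N$. A homotopy class of filtration at least $s$ is zero, both in the $E(n)$-based Adams filtration of an $E(n)$-local spectrum and in the $K(n)$-local $E_n$-based Adams filtration of a $K(n)$-local spectrum. The numbers $r$ and $s$ depend only on $N$ and $p$.

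For $d\geqslant1$, put $Z=\Sigma^\infty\CP^d$ and $Y=Z\wedge S/p$. Then $E_*Y=E_*Z/p$.

\begin{prop}\label{prop:realize}
For every $d$, there is a map $g\colon L_NY\to L_NY$ with $E_*g=z^{p^r}-1$.
\end{prop}

\begin{proof}
Let $R=F(Y,Y)$. Since $E_*Z$ is finitely generated and free, there is an isomorphism of comodule algebras
\[
E_*R\cong\End_{E_*/p}(E_*Z/p)\otimes_{E_*/p}E_*F(S/p,S/p).
\]
The last factor is free over $E_*/p$ on two primitives, namely the Hurewicz images of the identity and of the Bockstein. In particular, $p$ kills $E_*R$.

Put $t=z_{E_*Z/p}\otimes1\in E_0R$. This is a primitive unit, because $z_{E_*Z/p}$ is a comodule automorphism. Compatibility with tensor products shows that $z$ acts on the first factor by conjugation with $z_{E_*Z/p}$. It acts trivially on the second factor. Thus $z_{E_*R}$ is conjugation by $t$. By Lemma \ref{lem:center}, $t$ is central in the ring $\Ext^{*,*}_{E_*E}(E_*,E_*R)$.

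This ring is the $E_2$-term of the $E$-based Adams spectral sequence of $L_NR$, in which the differentials are derivations. If a power $x$ of $t$ survives to $E_j$, it is central there, and
\[
d_j(x^p)=px^{p-1}d_j(x)=0.
\]
By induction, $t^{p^i}$ survives to $E_{i+2}$. By \eqref{eq:nil}, $t^{p^r}$ is the Hurewicz image of some $\theta\in\pi_0L_NR=[L_NY,L_NY]$. Take $g=\theta-1$.
\end{proof}

\begin{prop}\label{prop:power}
For $1\leqslant n\leqslant N$, the map $g^s$ is an $E(n)$-ghost and a Picard ghost at height $n$. If $d$ is large enough, then $K(n)_*(g^s)\neq0$ for all these $n$.
\end{prop}

\begin{proof}
Since $E(n)$ is a factor of $E$, we have $E(n)_*g=z^{p^r}-1$. By Lemma \ref{lem:center}, $g$ induces zero on the $E_2$-term of the $E(n)$-based Adams spectral sequence of $L_nY$. So $g$ raises filtration, and $g^s$ is zero on $\pi_*L_nY$.

Let $Q$ be an invertible $K(n)$-local spectrum. The Morava module
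\[
M=(E_n)^\vee_*(Q\wedge Y)\cong(E_n)^\vee_*Q\otimes_{(E_n)_*}(E_n)_*Z/p
\]
is finitely generated. Hence the $K(n)$-local Adams spectral sequence of $Q\wedge Y$ has $E_2$-term $H^*_c(\G_n,M)$ \cite{BH}. The central element $1+p\in\G_n$ acts trivially on $(E_n)_0$. It therefore acts on each nonzero graded piece of $(E_n)^\vee_*Q$ by a unit of $(E_n)_0$, and centrality makes this unit $\G_n$-invariant. The invariants of $(E_n)_0$ are $\Z_p$ \cite[Lemma 1.33]{BG}. Since $1+p$ generates a pro-$p$ group, the unit is $1$ modulo $p$.

On $(E_n)_*Z/p$, the element $1+p$ acts by $z$ or $z^{-1}$, according to the convention for the action. It follows that $1\wedge g$ acts on $M$ as $a-1$ for a central element $a\in\G_n$. Such a map is zero on group cohomology. So $1\wedge g$ raises filtration, and $1\wedge g^s$ is zero on $\pi_*(Q\wedge Y)$.

Finally, $s$ is a power of $p$, so $E(n)_*(g^s)=z^{p^rs}-1$. The image of $E(n)_*Y\to K(n)_*Y$ is a copy of $K(n)_*Z$. On it, $z^{\pm1}$ is dual to the substitution $x\mapsto[1+p](x)$ in the reduced part of
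\[
K(n)^*\CP^d=K(n)^*[x]/(x^{d+1}).
\]
A formal group of finite height has torsion-free endomorphism ring. Thus $[(1+p)^{p^rs}](x)\neq x$, and this remains true modulo $x^{d+1}$ for large $d$. As $r$ and $s$ do not depend on $d$, one choice of $d$ works for all $n\leqslant N$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $Y$ be finite and let $u\colon Y\to L_NY$ be a map. There are a finite spectrum $X$ and maps $h,f\colon X\to Y$ such that $f$ lifts $u\circ h$ and $K(n)_*h$ is onto for $1\leqslant n\leqslant N$.
\end{lem}

\begin{proof}
Let $L_N^f$ be the finite localization. The cofiber $C$ of $L_N^fY\to L_NY$ satisfies $BP\wedge C=0$; see \cite[Section 6]{HS}. Hence the composite $Y\to L_NY\to C$ becomes null in $W\wedge C$ for some finite skeleton $S\to W\subset BP$. By duality,
\[
Y\wedge DW\longrightarrow Y\xrightarrow{\ u\ }L_NY
\]
lifts to $L_N^fY$. The first arrow is onto in $K(n)$-homology, because $K(n)_*S\to K(n)_*BP$ is injective.

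The cofiber of $Y\to L_N^fY$ is a filtered colimit of finite spectra of type greater than $N$ \cite{Miller}. The map from $Y\wedge DW$ to this cofiber therefore factors through such a spectrum $F$. Let $X$ be the fiber of $Y\wedge DW\to F$. The map $X\to Y\wedge DW$ is a $K(n)$-equivalence for $n\leqslant N$, and $X\to L_N^fY$ lifts to $Y$. Take $f$ to be this lift and $h$ to be the composite $X\to Y\wedge DW\to Y$.
\end{proof}

\begin{thm}\label{thm:range}
For every $p$ and $N\geqslant1$, there is a map $f$ of finite spectra such that, for all $1\leqslant n\leqslant N$, we have $K(n)_*f\neq0$, while $f$ is an $E(n)$-ghost and a Picard ghost at height $n$.
\end{thm}

\begin{proof}
Choose $d$ as in Proposition \ref{prop:power}, and apply Lemma \ref{lem:lift} to the restriction of $g^s$ to $Y$. Then $L_Nf=g^s\circ L_Nh$. So $f$ inherits both ghost properties from $g^s$. It is nonzero in $K(n)$-homology because $K(n)_*h$ is onto.
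\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the two theorems at height one.

\begin{enumerate}
\item Let $p$ be odd, and let $f$ be the pinch map followed by $\alpha_1$:
\[
\Sigma^{2p-4}S/p\longrightarrow S^{2p-3}\longrightarrow S.
\]
This map is extremal. It is $K(1)$-locally essential because $\alpha_1$ generates $\pi_{2p-3}L_{K(1)}S=\Z/p$. It has order $p$ and positive Adams filtration. The relevant $K(1)$-local Adams spectral sequences are concentrated in filtrations $0$ and $1$. So a $K(1)$-null class in the homotopy of an invertible spectrum has the form $p\phi'+\phi''$, with $\phi''$ of positive filtration, and both terms annihilate $f$. By Proposition \ref{prop:ghost}, $f$ is a Picard ghost at height one. By Proposition \ref{prop:one}, it is nevertheless detected in $\pi_{-2}L_1S=\QZ$.

\item Let $p=2$. Theorem \ref{thm:sphere} gives a map $X\to S$ with $\pi_*L_1f=0$ and $L_1f\neq0$. Thus a $2$-primary version of Theorem \ref{thm:dev} cannot be deduced from the vanishing of $\pi_*L_1f$ alone.

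\item Let $p$ be odd and $N=1$. In Section \ref{sec:range} we may then take $d=p$, and no powers are needed. Indeed, $\Ext$ of an $E(1)_*E(1)$-comodule killed by $p$ vanishes above cohomological degree one, so $z-1$ itself is realized by a map $g$. Since $E(1)_*Y$ is even, the filtration of a nonzero class in $\pi_*L_1Y$ is determined by the parity of its degree. As $g$ raises filtration, $\pi_*g=0$. On the other hand, $[1+p](x)=x+v_1x^p+\cdots$ modulo $p$, so $K(1)_*g\neq0$.
\end{enumerate}

\begin{rem}
The map in Theorem \ref{thm:range} depends on $N$. We do not decide here whether a single essential map of finite spectra can be an $E(n)$-ghost for all $n$ at once.
\end{rem}

\end{document}
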